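\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\title{The Linear Capacity of Private Information Retrieval\\ from Low-Rate Reed--Solomon Coded Databases\\ with Pairwise Collusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\maketitle

\begin{abstract}
In private information retrieval (PIR) from coded and colluding databases, $K$ messages are stored on $N$ databases with an $(N,M)$ MDS code, and a user must retrieve one of them without disclosing its index to any $T$ databases. Freij-Hollanti, Gnilke, Hollanti and Karpuk conjectured that the optimal download cost is a geometric sum. Sun and Jafar refuted this for two messages, and no formula has taken its place, even for linear schemes with $T=2$.

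We give such a formula. For $T=2$ and $2\le M\le N-2$, every linear scheme has download cost at least
\[
\frac{N}{2M}\sum_{j=1}^{K}\big(\lambda_+^{j}+\lambda_-^{j}\big),\qquad \lambda_\pm=\frac1N\bigg(M\pm\sqrt{\frac{M(N-M)}{N-1}}\bigg).
\]
For Reed--Solomon storage, we construct a zero-error scheme that meets this bound whenever $N\ge MK$. This determines the linear capacity for any number of messages and any code dimension in that range. The bound also shows that a recent two-message scheme of Sun, Tao, Xu and Zhang is optimal among linear schemes for every $M$, which was known for $M=2$. Finally, the construction \textit{strictly beats} the conjectured cost for every $K\ge2$ as soon as $N\ge 2M$.
\end{abstract}

\section{Introduction}
A PIR protocol \cite{CGKS} lets a user fetch one of $K$ messages from $N$ databases while hiding which one is wanted. For long messages, its efficiency is measured by the download cost, the number of symbols downloaded per desired symbol. The inverse of the smallest cost is the capacity. Sun and Jafar \cite{SJ1} showed that for replicated, non-colluding databases the smallest cost is $1+\rho+\cdots+\rho^{K-1}$ with $\rho=1/N$. The same expression holds with $\rho=T/N$ when any $T$ replicated databases may collude \cite{SJ2}, and with $\rho=M/N$ when non-colluding databases store an $(N,M)$ MDS code \cite{BU}.

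The combination of coding and collusion, known as MDS-TPIR, has proved much harder. For Reed--Solomon codes and $M+T\le N$, Freij-Hollanti, Gnilke, Hollanti and Karpuk \cite{FGHK} achieved the rate $1-(M+T-1)/N$. They conjectured that the optimal cost is again the geometric sum, now with $\rho=(M+T-1)/N$. We call this value the FGHK cost. Zhang and Ge \cite{ZG} gave a scheme for arbitrary MDS codes with a larger $\rho$. The FGHK cost is achieved for $N\ge MT$ by refinement and lifting \cite{DE,HFLH,SZ}. It is optimal among linear schemes of \textit{full support-rank}, in which the nonzero query vectors that colluding databases receive for any one message are linearly independent \cite{HFLH}. Sun and Zhang \cite{SZ} recently extended this result to unresponsive and Byzantine databases.

Without the support-rank restriction the conjecture is false. For $(K,N,T,M)=(2,4,2,2)$, Sun and Jafar \cite{SJ3} achieved the rate $3/5>4/7$ and proved that no linear scheme does better on their storage code. They also found the two-message capacity for $M=N-1$. Sun, Tao, Xu and Zhang \cite{STXZ} extended the counterexample to $K=T=2$ and all $N\ge M+2$. For Reed--Solomon codes they achieved the rate $(N^2-N)/(N^2+MN-2M)$, and they proved that it is the linear capacity when $M=2$. In the range of the conjecture with $M,T\ge2$, we know of no instance with $K\ge3$ whose linear capacity had been determined.

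\textbf{Summary of Contribution and Insights--} We consider linear schemes with $T=2$. We prove a lower bound on the download cost for every $K$, and we match it whenever $N\ge MK$. The optimal cost is a combination of \textit{two} geometric sums, whose ratios are in general irrational.

Our starting point is the method that Abdul-Wahid, Almoualem, Kumar and Tandon \cite{AAKT} introduced for uncoded, storage constrained, non-colluding databases. They index sub-messages by subsets of databases, as in the coded caching scheme of Maddah-Ali and Niesen \cite{MN}. They then build sums over every subset of messages, in numbers governed by how many sub-messages two databases share. In our problem the storage is fixed, so we use the subsets to decide what each database \textit{reads}. If every sub-message of the desired message is read by exactly $M$ databases, no desired symbol is redundant, and yet any two databases see many common query vectors. The undesired messages may then show just as many common vectors, which makes their interference cheaper. For two messages, this is the mechanism of \cite{SJ3,STXZ}.

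The difficulty with more messages is that a colluding pair sees which sums contain the common vectors. It can therefore match up sums across the two databases. If a matched sum served as side information at only one of them, the missing message would stand out. We resolve this with two new devices. The first places the common vectors of the undesired messages in sums that are never used as side information, and conveys their interference through other downloads in a way that no pair can detect. The second is a change of basis which makes the overlaps of the desired message appear in the same form. For the converse, we track the overlap between two query spaces through the usual induction on messages. This gives a recursion in two variables in place of one.

\section{PIR from MDS Coded Databases with Pairwise Collusion}
Let $\F$ be a finite field, write $[n]=\{1,\ldots,n\}$, and assume throughout that $K\ge2$ and $2\le M\le N-2$. The messages $W_1,\ldots,W_K$ are independent and uniform $s\times M$ matrices over $\F$, so each has $L=sM$ symbols. Their rows are called \textit{stripes}. The storage code is given by vectors $g_1,\ldots,g_N\in\F^M$, any $M$ of which are independent. Database $DB_n$ stores
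\[
Z_n=(W_1g_n;\ldots;W_Kg_n)\in\F^{Ks}.
\]
For a Reed--Solomon code, $g_n=(1,\alpha_n,\ldots,\alpha_n^{M-1})^{\top}$ with distinct $\alpha_n\in\F$. A stripe is then a polynomial of degree less than $M$, and $DB_n$ holds its value at $\alpha_n$. Generalized Reed--Solomon codes reduce to this case, since each database can divide out its multiplier.

In a \textit{linear scheme}, a user who wants $W_\theta$ draws matrices $Q_1^{[\theta]},\ldots,Q_N^{[\theta]}$ over $\F$, each with $Ks$ columns, independently of the messages. The answer of $DB_n$ is $Q_n^{[\theta]}Z_n$. Correctness requires that the queries and answers determine $W_\theta$. Privacy requires that
\begin{equation}\label{eq:priv}
\big(Q_n^{[\theta]},Q_{n'}^{[\theta]}\big)\sim\big(Q_n^{[\theta']},Q_{n'}^{[\theta']}\big)\qquad\text{for all } n,n',\theta,\theta'.
\end{equation}
Let $D$ be the expected total number of rows of the queries. The optimal download cost $D^*$ is the infimum of $D/L$ over all $s$ and all linear schemes, and $1/D^*$ is the linear capacity.

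We begin with the two inequalities behind the converse. For $0\le j\le K$, let $U_n^j\subseteq\F^{js}$ be the row space of the first $js$ columns of the query to $DB_n$. Define
\[
x_j=\mathbb{E}\big[\dim U_n^j\big],\qquad y_j=\mathbb{E}\big[\dim(U_n^j+U_{n'}^j)-\dim U_n^j\big],
\]
where the expectation is over the queries and over a uniform pair of distinct indices $(n,n')$. By \eqref{eq:priv}, these numbers do not depend on $\theta$. Note that $x_0=y_0=0$.

\begin{lemma}\label{lem:conv}
For every linear scheme and every $j\in[K]$,
\begin{align}
Nx_j&\ge L+Mx_{j-1}+y_{j-1},\label{eq:c1}\\
Mx_j+(N-1)y_j&\ge L+Mx_{j-1}+My_{j-1}.\label{eq:c2}
\end{align}
\end{lemma}

\textit{Proof of Lemma \ref{lem:conv}--} Take $\theta=j$ and fix the queries. Identify linear forms in the messages with $\F^{Ks}\otimes\F^M$. The answer of $DB_n$ reveals exactly the forms in $U_n^K\otimes g_n$. By correctness, the sum of these spaces contains the $L$-dimensional space $E$ of forms in $W_j$. Deleting the coordinates of the later messages shows that
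\[
\Omega^j=\sum_{n}U_n^j\otimes g_n
\]
also contains $E$. The map $\pi$ that deletes the coordinates of $W_j$ has kernel $E$. Hence every subspace $\Omega$ of $\F^{js}\otimes\F^M$ that contains $\Omega^j$ satisfies
\begin{equation}\label{eq:peel}
\dim\Omega=L+\dim\pi(\Omega).
\end{equation}

First take $\Omega=\Omega^j$, whose dimension is at most $\sum_n\dim U_n^j$. Choose a nonzero functional on $\F^M$ that vanishes on $g_1,\ldots,g_{M-1}$. By the MDS property, it does not vanish on $g_M$ or $g_{M+1}$. Apply it to the second tensor factor of $\pi(\Omega)$. The kernel contains the direct sum of the $U_n^{j-1}\otimes g_n$ with $n<M$, and the image contains $U_M^{j-1}+U_{M+1}^{j-1}$. Thus
\[
\sum_{n=1}^N\dim U_n^j\ \ge\ L+\sum_{n=1}^{M-1}\dim U_n^{j-1}+\dim\big(U_M^{j-1}+U_{M+1}^{j-1}\big).
\]

Next take $\Omega=\Omega^j+U_1^j\otimes\F^M$. Modulo $U_1^j\otimes\F^M$, the space $U_n^j\otimes g_n$ has dimension $\dim(U_1^j+U_n^j)-\dim U_1^j$. Also, $\pi(\Omega)$ contains the direct sum of the $(U_1^{j-1}+U_n^{j-1})\otimes g_n$ with $2\le n\le M+1$. Thus
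\[
M\dim U_1^j+\sum_{n=2}^N\Big(\dim(U_1^j+U_n^j)-\dim U_1^j\Big)\ \ge\ L+\sum_{n=2}^{M+1}\dim\big(U_1^{j-1}+U_n^{j-1}\big).
\]
Both inequalities hold for every ordering of the databases. Averaging over orderings and queries gives \eqref{eq:c1} and \eqref{eq:c2}. \hfill$\square$

\section{Main Results and Discussions}
Define
\[
\sigma=\sqrt{\frac{M(N-M)}{N-1}},\qquad \lambda_\pm=\frac{M\pm\sigma}{N},\qquad D_K=\frac{N}{2M}\sum_{j=1}^K\big(\lambda_+^j+\lambda_-^j\big).
\]
Since $2\le M\le N-2$, we have $\sigma<\min\{M,N-M\}$, and so $0<\lambda_-<\lambda_+<1$.

\begin{theorem}\label{thm:main}
For every $(N,M)$ MDS code, $D^*\ge D_K$. For Reed--Solomon codes, $D^*=D_K$ whenever
\begin{equation}\label{eq:cond}
\lambda_+(1-\lambda_+)^{K-1}\ \ge\ \lambda_-(1-\lambda_-)^{K-1},
\end{equation}
and in particular whenever $N\ge MK$.
\end{theorem}

The same construction improves on the FGHK cost with no restriction on the number of messages.

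\begin{theorem}\label{thm:fghk}
For Reed--Solomon codes with $N\ge2M$, and for every $K\ge2$,
\[
D^*<1+\frac{M+1}{N}+\cdots+\Big(\frac{M+1}{N}\Big)^{K-1}.
\]
\end{theorem}

\begin{remark}\normalfont
The numbers $\lambda_\pm$ are the roots of $\lambda^2-\frac{2M}{N}\lambda+\frac{M(M-1)}{N(N-1)}$, so $D_K$ is rational. Setting $M=1$ gives the roots $2/N$ and $0$, and the formula reduces to the optimal cost for replicated databases in \cite{SJ2}.
\end{remark}

\begin{remark}\label{rem:two}\normalfont
For two messages, $D_2=(N^2+MN-2M)/(N^2-N)$. A linear scheme with exactly this cost is given in \cite{STXZ} for Reed--Solomon codes with $N\ge M+2$. Together with that scheme, Theorem \ref{thm:main} settles the linear capacity for $K=2$ and all $2\le M\le N-2$, whether or not \eqref{eq:cond} holds.
\end{remark}

\textbf{Splitting the desired message:} The scheme has one \textit{block} for each set $J$ of undesired messages, and each block retrieves its own part of $W_\theta$. Following \cite{MN,AAKT}, we split this part into $\binom NM$ equal sub-messages, indexed by the sets $S\subseteq[N]$ of size $M$. Database $DB_n$ reads its symbol of every stripe in the sub-messages with $n\in S$. Each stripe is read $M$ times, which is just enough to decode it. One database reads $\binom{N-1}{M-1}$ sub-messages, and two databases have $\binom{N-2}{M-2}$ in common. The ratio of these two numbers is $\frac{N-1}{M-1}$.

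The downloaded symbols are of two kinds, which we call \textit{heads} and \textit{links}. The interference in a head of block $J$ involves only the messages in $J$. The interference in a link involves all the undesired messages. The following example shows how they work together.

\begin{example}[$N=6$ databases, $M=2$, $K=3$ messages]\normalfont
Let the messages be $A,B,C$, with $A$ desired. Each has $675$ stripes, so $L=1350$. Table \ref{tab:ex} lists what one database returns. A head is \textit{clean} if it contains no symbol of $A$, \textit{mixed} if it contains a new symbol of $A$, and an \textit{echo} if it repeats the symbol of $A$ contained in some link. Every link contains a new symbol of $A$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{Download per database for $(N,M,K)=(6,2,3)$.}\label{tab:ex}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Block & Clean heads & Echo heads & Mixed heads & Links & Stripes per sub-message\\
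\hline
$\emptyset$ & 0 & 0 & 55 & 30 & 17\\
$\{B\}$ & 55 & 0 & 50 & 15 & 13\\
$\{C\}$ & 55 & 0 & 50 & 15 & 13\\
$\{B,C\}$ & 30 & 20 & 10 & 0 & 2\\
\hline
\end{tabular}
\end{table}

Consider block $\{B\}$. In $90$ of its $105$ heads, the interference is $f_0(z)+zf_1(z)$ evaluated at $\alpha_n$, where the $f_l$ are stripes of $B$. Each of these heads is clean at three databases. The other $15$ heads have interference $f_0+zf_1+z^2f_2$, and each is clean at four databases. Each of these comes with a link whose interference is $e+zf_2$, where $e$ is a stripe of $B$ plus a stripe of $C$. Once the head is known, the link is known up to a polynomial of degree less than $2$. The two missing values are supplied by echoes. The $60$ links of all blocks need $120$ echoes, which is $20$ per database.

Each database returns $385$ symbols and delivers $225$ desired ones. The rate is $45/77$, which is optimal by Theorem \ref{thm:main}. The conjectured value was $4/7=44/77$.
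\end{example}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:fghk}}
\subsection{Lower bound}
Put $v_j=Mx_j+(N-1)y_j$. Then Lemma \ref{lem:conv} reads
\[
Nx_j\ge L+\frac{M(N-2)x_{j-1}+v_{j-1}}{N-1},\qquad
v_j\ge L+\frac{M(N-1-M)x_{j-1}+Mv_{j-1}}{N-1}.
\]
All coefficients are nonnegative. By induction on $j$, both $x_j$ and $v_j$ are at least the values they take when \eqref{eq:c1} and \eqref{eq:c2} are equalities.

To compute those values, let $P_i=\lambda_+^i+\lambda_-^i$ and $P_i'=\sigma(\lambda_+^i-\lambda_-^i)$. The definition of $\sigma$ gives $(M\pm(N-1)\sigma)\lambda_\pm=M(1\pm\sigma)$. Together with $N\lambda_\pm=M\pm\sigma$, this yields
\[
NP_i=MP_{i-1}+P'_{i-1},\qquad MP_i+(N-1)P_i'=M(P_{i-1}+P'_{i-1}).
\]
Sum over $i=1,\ldots,j$, and use $P_0=2$ and $P_0'=0$. It follows that the equalities are solved by $x_j=\frac L{2M}\sum_{i=1}^jP_i$ and $y_j=\frac L{2M}\sum_{i=1}^jP_i'$. Hence every linear scheme has $D\ge Nx_K\ge LD_K$.

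\subsection{The general scheme}
We describe the scheme with free parameters, and choose them afterwards.

\begin{lemma}\label{lem:scheme}
Let $N\ge2M$. Let $a_1,\ldots,a_K>0$ and $b_1,\ldots,b_K\ge0$ be rational, and define $b_0$ by $\sum_{d=0}^K\binom Kdb_d=0$. Writing $d=K-1-j$, suppose that
\begin{align}
Na_j&=(M+1)(a_j+a_{j+1})+b_d+b_{d+1}, &&1\le j\le K-1,\label{eq:A}\\
h_j:=a_{j+1}+b_d+b_{d+1}&\ge\frac{N-1}{M-1}\,b_{d+1}, &&0\le j\le K-1.\label{eq:B}
\end{align}
Then, for Reed--Solomon storage, there is a linear scheme with
\begin{equation}\label{eq:cost}
\frac DL=\frac{\sum_{j=1}^K\binom Kja_j}{\sum_{j=0}^{K-1}\binom{K-1}{j}a_{j+1}}.
\end{equation}
\end{lemma}

\textit{Proof of Lemma \ref{lem:scheme}--} Scale the parameters so that all counts below are integers. We may assume that $\F$ is as large as we need, because a linear scheme over an extension of degree $m$ is a linear scheme over $\F$ with $m$ times as many stripes. We repeatedly use the following fact. Suppose that each item of a list must be assigned to a prescribed number, at most $N$, of distinct databases, and that these numbers add up to a multiple of $N$. Then dealing the items out cyclically gives all databases the same load.

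Fix $\theta$ and let $I=[K]\setminus\{\theta\}$. For a block $J\subseteq I$, we write $j=|J|$ and $d=|I\setminus J|$. Table \ref{tab:gen} lists the symbols returned by each database. By Pascal's rule,
\begin{equation}\label{eq:zero}
\sum_{d=0}^{K-1}\binom{K-1}{d}(b_d+b_{d+1})=0.
\end{equation}
Hence the total number of links is $\ell=-b_0-b_1$. Block $I$ has $\nu=a_{K-1}+h_{K-1}=a_{K-1}+a_K-\ell$ heads, and \eqref{eq:A} with $j=K-1$ becomes
\begin{equation}\label{eq:top}
Na_{K-1}=(M+1)\nu+M\ell .
\end{equation}
So the last row of the table adds up to $\nu$. In every block, the mixed heads and the links together number $h_j$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\caption{General scheme: download per database.}\label{tab:gen}
\begin{tabular}{|c|c|c|c|c|}
\hline
Block & Clean heads & Echo heads & Mixed heads & Links ($\ell_J$)\\
\hline
$J=\emptyset$ & $0$ & $0$ & $a_1$ & $b_{K-1}+b_K$\\
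$\emptyset\ne J\ne I$ & $a_j$ & $0$ & $a_{j+1}$ & $b_d+b_{d+1}$\\
$J=I$ & $(M+1)\nu/N$ & $M\ell/N$ & $h_{K-1}$ & $0$\\
\hline
\end{tabular}
\end{table}

\vspace{6pt}
\noindent\textbf{Stage 1 (undesired symbols):} Every head and every link has an interference polynomial, which $DB_n$ evaluates at $\alpha_n$. The polynomials are the same for all databases, but the role of a head (clean, echo or mixed) varies from one database to another.

In block $\emptyset$, each head has the zero polynomial. Each link has a polynomial $\sum_{k\in I}e_k$, where $e_k$ is a fresh stripe of $W_k$.

In a block $J\ne\emptyset$, distribute the links among the heads, with at most $N-M-1$ links per head. This is possible by \eqref{eq:A}. For a head with $r\ge0$ links, let each of $f_0,\ldots,f_{r+1}$ be a sum of fresh stripes, one from every message in $J$. Let each of $e_1,\ldots,e_r$ be a sum of fresh stripes, one from every message in $I$. The head and its links have the polynomials
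\begin{equation}\label{eq:poly}
p(z)=\sum_{l=0}^{r+1}z^lf_l(z),\qquad u_i(z)=e_i(z)+\sum_{l=i+1}^{r+1}z^{l-i}f_l(z),\quad 1\le i\le r.
\end{equation}
For $r=0$, this is the star product alignment of \cite{FGHK}. The privacy proof will show that there are enough stripes.

Make each such head clean at $M+1+r$ databases, with equal loads. By \eqref{eq:A}, the loads are those of Table \ref{tab:gen}. Next, assign each of the $\ell$ links to $M$ databases, with equal loads. At each database, pair the links assigned to it with distinct heads of block $I$ that are not clean there. By \eqref{eq:top}, there are enough such heads. These are the echo heads, and all remaining heads are mixed.

\vspace{6pt}
\noindent\textbf{Stage 2 (desired symbols):} Give block $J$ its own $\binom NM$ sub-messages of $W_\theta$, each with $b_{d+1}/\binom{N-2}{M-2}$ stripes, and let them be read as in Section 3. Each database reads $\frac{N-1}{M-1}b_{d+1}$ symbols, and any two databases have exactly $b_{d+1}$ stripes in common.

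If \eqref{eq:B} holds with slack $\delta>0$, give the block $N\delta/(2M)$ further pairs of stripes $(w,w')$. Assign each pair to $2M$ databases with equal loads, and let these databases read their value of $w+\psi w'$. Here $\psi(z)=z^M+cz$, with $c$ chosen so that the $\psi(\alpha_n)$ are distinct. The $2M$ values determine $w+\psi w'$, and hence $w$ and $w'$. Any two databases use independent combinations of $w$ and $w'$. We let $s$ be the total number of stripes of $W_\theta$ used by all blocks.

In block $J$, database $DB_n$ has now read a vector $w_n\in\F^{h_j}$. Attach to each item of the block (a single stripe or a pair) a different row of a Vandermonde matrix with $\ell_J$ columns and distinct nodes. Let $G_n$ consist of the rows attached to the items that $DB_n$ reads. Since $h_j\ge\ell_J$, it has full column rank. Complete it to an invertible matrix $[G_n\ H_n]$, and define $\xi_n$ and $\eta_n$ by
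\begin{equation}\label{eq:split}
w_n=G_n\xi_n+H_n\eta_n .
\end{equation}
In block $I$, which has no links, we take $\eta_n=w_n$.

\vspace{6pt}
\noindent\textbf{Stage 3 (answers):} In each block, $DB_n$ adds the entries of $\xi_n$ to its links and the entries of $\eta_n$ to its mixed heads. To each echo head, it adds the same desired symbol that it added to the paired link. This defines a matrix $[\Phi_{n,1}\ \cdots\ \Phi_{n,K}]$, where $\Phi_{n,k}$ acts on the stored symbols of $W_k$. Let $R$ be its number of rows. The query actually sent is
\begin{equation}\label{eq:query}
Q_n^{[\theta]}=C_n\,[\Phi_{n,1}S_1\ \cdots\ \Phi_{n,K}S_K],
\end{equation}
where the $S_k\in GL_s(\F)$ and $C_n\in GL_R(\F)$ are uniform, independent, and known only to the user.

\vspace{6pt}
\noindent\textbf{Correctness:} The user can undo each $C_n$, and $S_k$ only replaces $W_k$ by $S_kW_k$. We may therefore ignore these matrices. A head polynomial $p$ in \eqref{eq:poly} has degree at most $M+r$, and it is clean at $M+1+r$ databases. So the user learns all head polynomials.

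Now $p=z^i(u_i-e_i)+\sum_{l\le i}z^lf_l$, and the last sum has degree less than $i+M$. Hence $u_i$ differs from the quotient of $p$ by $z^i$ by a polynomial of degree less than $M$. The link polynomials of block $\emptyset$ have degree less than $M$ themselves. Thus $M$ values suffice to determine any link polynomial.

These values come from the $M$ databases to which the link is assigned. At each of them, the echo head has known interference, so it reveals the desired symbol in the link. Subtracting that symbol leaves the value of the link polynomial. All interference can now be removed. The user obtains every $\xi_n$ and $\eta_n$, hence every $w_n$, and hence $W_\theta$.

\vspace{6pt}
\noindent\textbf{Privacy:} Fix $n\ne n'$, and define
\[
V_k=\{(\Phi_{n,k}v,\ \Phi_{n',k}v):v\}\subseteq\F^R\times\F^R .
\]
Here $v$ ranges over all assignments of one scalar to each stripe of $W_k$ that the scheme uses. We claim that invertible changes of coordinates in the two copies of $\F^R$ bring $(V_1,\ldots,V_K)$ to the following form, which does not depend on $\theta$.

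\begin{quote}
Both copies have the same list of coordinates. Each coordinate is either \textit{free} or \textit{tied}, and is labeled by a nonempty set $X\subseteq[K]$. There are $b_{|X|}$ tied coordinates with label $X$. There are $a_{|X|}$ free coordinates with label $X\ne[K]$, and $a_K+b_0$ with label $[K]$. A pair of vectors lies in $V_k$ if and only if both vanish on the free coordinates with $k\notin X$, and they agree on the tied coordinates with $k\in X$.
\end{quote}

First let $k\in I$. Different blocks use different stripes, so $V_k$ is a direct sum over the blocks. Its part in block $J$ is as follows.
\begin{itemize}
\item[(P1)] If $k\notin J$, the heads vanish, and the links are arbitrary but equal in the two copies.
\item[(P2)] If $k\in J$, there is no constraint.
\end{itemize}
Property (P1) is immediate from the construction. For (P2), a head with $r$ links uses $2r+2$ stripes of $W_k$ and has $2r+2$ coordinates in the two copies. It is therefore enough to show that the map is injective. Regard the $e_i$ and $f_l$ in \eqref{eq:poly} as scalars, and suppose that $p$ and all $u_i$ vanish at both $\alpha_n$ and $\alpha_{n'}$. Then $u_r=e_r+zf_{r+1}$ gives $e_r=f_{r+1}=0$. Next $u_{r-1}$ gives $e_{r-1}=f_r=0$, and so on. Finally $p$ gives $f_0=f_1=0$. This proves (P2). It also shows that the scheme uses exactly $\dim V_k$ stripes of $W_k$.

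We now simplify $V_\theta$ by three changes of coordinates, none of which alters any $V_k$ with $k\in I$.

\textit{(i)} In each copy, subtract from every echo head its paired link. This preserves $V_k$ for $k\in I$, because the heads of block $I$ are unconstrained by (P2). Afterwards, $V_\theta$ vanishes on all clean and echo heads, and it is a direct sum over the blocks. In each block, its only other constraint is that $w_n$ and $w_{n'}$ agree on the $b_{d+1}$ common stripes.

\textit{(ii)} Let $J\ne I$. Let $\Gamma$ consist of the rows of $G_n$ that belong to the common stripes. These are also the corresponding rows of $G_{n'}$. Let $\Delta_n$ and $\Delta_{n'}$ be the corresponding rows of $H_n$ and $H_{n'}$. By \eqref{eq:split}, the constraint is
\[
\Gamma\xi_n+\Delta_n\eta_n=\Gamma\xi_{n'}+\Delta_{n'}\eta_{n'} .
\]
Since $b_{d+1}\le\ell_J$, the matrix $\Gamma$ has a right inverse $\Gamma^+$. In the first copy, add $\Gamma^+\Delta_n$ times the vector of mixed heads to the vector of links. Do the same in the second copy with $\Gamma^+\Delta_{n'}$. This preserves (P2) trivially, and it preserves (P1) because the heads vanish there. The constraint on $V_\theta$ now says that the two link vectors have the same image under $\Gamma$.

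\textit{(iii)} For $J\ne I$, multiply the link vectors of both copies by one invertible matrix whose first rows are $\Gamma$. This again preserves (P1) and (P2). The constraint on $V_\theta$ now says that the first $b_{d+1}$ links agree.

It remains to reorder and label the coordinates. In a block $J\ne I$:
\begin{itemize}
\item the $a_j$ clean heads (if $J\ne\emptyset$) are free with label $J$;
\item the $a_{j+1}$ mixed heads are free with label $J\cup\{\theta\}$;
\item the first $b_{d+1}$ links are tied with label $(I\setminus J)\cup\{\theta\}$;
\item the other $b_d$ links are tied with label $I\setminus J$.
\end{itemize}
In block $I$:
\begin{itemize}
\item the $a_{K-1}$ clean and echo heads are free with label $I$;
\item the $b_1$ mixed heads that carry common stripes are tied with label $\{\theta\}$;
\item the other $h_{K-1}-b_1=a_K+b_0$ mixed heads are free with label $[K]$.
\end{itemize}
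Reordering the heads of a block separately in the two copies does not affect (P1) or (P2). Every label occurs the stated number of times, and (P1), (P2) and our description of $V_\theta$ are exactly the stated constraints. This proves the claim.

The form in the claim is symmetric in the messages. Hence $\dim V_k=\dim V_\theta\le s$, so each undesired message has enough stripes. Moreover, two linear maps on $\F^s$ with the same image differ by an element of $GL_s(\F)$. By \eqref{eq:query} and the claim, $(Q_n^{[\theta]},Q_{n'}^{[\theta]})$ is therefore uniform on an orbit of $GL_R(\F)^2\times GL_s(\F)^K$ that does not depend on $\theta$. This is \eqref{eq:priv}.

\vspace{6pt}
\noindent\textbf{Download cost:} By Table \ref{tab:gen} and \eqref{eq:zero},
\begin{align*}
\text{Desired symbols (per DB)}&=\sum_{j=0}^{K-1}\binom{K-1}{j}h_j=\sum_{j=0}^{K-1}\binom{K-1}{j}a_{j+1},\\
\text{Downloaded symbols (per DB)}&=\sum_{j=0}^{K-1}\binom{K-1}{j}h_j+\sum_{j=1}^{K-1}\binom{K-1}{j}a_j=\sum_{j=1}^{K}\binom Kja_j .
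\end{align*}
The databases read exactly $M$ symbols per stripe of $W_\theta$, so the first line equals $L/N$. This gives \eqref{eq:cost}. \hfill$\square$

\subsection{Choice of parameters}
\textit{Achievability in Theorem \ref{thm:main}--} Let $\bar\lambda_\pm=1-\lambda_\pm$ and $\kappa=\frac{(M-1)\sigma}{N-M}$. Put $a_j=a_j^++a_j^-$ and $b_d=b_d^++b_d^-$, where
\[
a_j^\pm=\lambda_\pm^{K-j+1}\bar\lambda_\pm^{\,j-1}\quad(1\le j\le K),\qquad
b_d^\pm=\pm\kappa\,\lambda_\pm^{d}\bar\lambda_\pm^{\,K-d}\quad(0\le d\le K).
\]
The $a_j$ and $b_d$ are even polynomials in $\sigma$ with rational coefficients, so they are rational. The $a_j$ are positive, and $\sum_d\binom Kdb_d=\kappa-\kappa=0$.

Condition \eqref{eq:cond} says that $b_1\ge0$. Since $\lambda_+/\bar\lambda_+>\lambda_-/\bar\lambda_-$, it gives $b_d\ge0$ for all $d\ge1$. Since $\bar\lambda_+<\bar\lambda_-$, it also gives $\lambda_+\bar\lambda_+\ge\lambda_-\bar\lambda_-$. This means that $\lambda_++\lambda_-\le1$, that is, $N\ge2M$.

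The definition of $\sigma$ gives the identity $(\pm\sigma-1)\lambda_\pm=\pm\kappa\bar\lambda_\pm$. With $d=K-1-j$, we obtain
\[
b_d^\pm=(\pm\sigma-1)a_{j+1}^\pm,\qquad b_{d+1}^\pm=\pm\kappa\,a_{j+1}^\pm,\qquad\text{and, for } j\ge1,\quad b_{d+1}^\pm=(\pm\sigma-1)a_j^\pm .
\]
Consequently,
\begin{align*}
(M+1)(a_j^\pm+a_{j+1}^\pm)+b_d^\pm+b_{d+1}^\pm&=(M\pm\sigma)(a_j^\pm+a_{j+1}^\pm)=Na_j^\pm &&(j\ge1),\\
a_{j+1}^\pm+b_d^\pm&=\pm\sigma a_{j+1}^\pm=\frac{N-M}{M-1}\,b_{d+1}^\pm &&(j\ge0).
\end{align*}
Adding the two signs gives \eqref{eq:A}, and \eqref{eq:B} with equality. By the binomial theorem, the denominator in \eqref{eq:cost} is $\lambda_++\lambda_-=2M/N$, and the numerator is
\[
\sum_\pm\frac{\lambda_\pm}{\bar\lambda_\pm}\big(1-\lambda_\pm^K\big)=\sum_{j=1}^K\big(\lambda_+^j+\lambda_-^j\big).
\]
The cost is therefore $D_K$.

Finally, let $\varphi(x)=\log\frac{1+x}{1-x}$. Condition \eqref{eq:cond} is equivalent to $\varphi(\frac\sigma M)\ge(K-1)\varphi(\frac\sigma{N-M})$. The function $\varphi$ is convex on $[0,1)$ and vanishes at $0$. If $N\ge MK$, then $\frac{N-M}{M}\ge K-1\ge1$, and so
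\[
\varphi\Big(\frac\sigma M\Big)\ge\frac{N-M}{M}\,\varphi\Big(\frac\sigma{N-M}\Big)\ge(K-1)\,\varphi\Big(\frac\sigma{N-M}\Big).
\]
Thus $N\ge MK$ implies \eqref{eq:cond}. \hfill$\square$

\vspace{6pt}
\textit{Proof of Theorem \ref{thm:fghk}--} Take $b_K=\epsilon$ and $b_1=\cdots=b_{K-1}=0$, so that $b_0=-\epsilon$. Set $a_1=1$, and let \eqref{eq:A} determine $a_2,\ldots,a_K$. At $\epsilon=0$ we have $a_{j+1}=\frac{N-M-1}{M+1}a_j>0$, and every inequality in \eqref{eq:B} is strict. So Lemma \ref{lem:scheme} applies for a small rational $\epsilon>0$.

Let $X_i$ be the sum of $a_{|J|}$ over the sets $J\subseteq[K]$ that meet $[i]$. The cost \eqref{eq:cost} equals $X_K/X_1$. For $2\le i\le K$, sum \eqref{eq:A} with $j=|J|$ over the sets $J\subseteq[K]\setminus\{i\}$ that meet $[i-1]$. Only $J=[K]\setminus\{i\}$ contributes a nonzero $b$ term, so
\[
N(X_i-X_1)=(M+1)X_{i-1}-\epsilon .
\]
Hence $X_i/X_1<1+\frac{M+1}{N}\,X_{i-1}/X_1$, and the theorem follows by induction on $i$. \hfill$\square$

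\section{Conclusion}
We determined the linear capacity of PIR from Reed--Solomon coded databases with pairwise collusion whenever $N\ge MK$, and, together with the scheme of \cite{STXZ}, whenever $K=2$. In the optimal scheme, the subset-indexed splitting of \cite{MN,AAKT} governs what is read instead of what is stored. The resulting overlap between pairs of databases replaces the single ratio of the FGHK conjecture by the two roots of a quadratic.

We have not settled the general MDS-TPIR problem. When $K\ge3$ and \eqref{eq:cond} fails, the lower bound still holds, but our parameter $b_1$ becomes negative, and we do not know whether the bound is always attained. The converse also uses the linearity of the answers and the fact that every stripe is encoded by the same scalar code. It makes no claim about nonlinear schemes or array codes. Finding the analogue of Theorem \ref{thm:main} for $T\ge3$ is a further natural question.

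\end{document}
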